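\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Funst}{\Fun^{\mathrm{st}}}
\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\Sph}{\mathsf{Sph}}
\newcommand{\St}{\mathbb{S}\mathrm{t}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fSp}{\mathrm{fSp}}
\newcommand{\gSp}{\mathrm{gSp}}
\newcommand{\id}{\mathrm{id}}
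\newcommand{\op}{\mathrm{op}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sph}{\mathfrak{S}}
\newcommand{\cosph}{\mathfrak{L}}

\begin{document}

\begin{abstract}
Abell\'an and G\"odicke construct left and right adjoints to the inclusion
of spherical adjunctions into all adjunctions in a locally stable
$(\infty,2)$-category. We give a short proof of their theorem. A count of
monotone surjections shows that the powers of the generic twist have no
automorphisms other than $\pm1$, and disposes of both the adjointability
condition and the coherence problem in the construction. We also obtain
short proofs of the universal property of the walking spherical adjunction
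and of its description by filtered and graded spectra.
\end{abstract}

\title{Sphericalization by Counting Surjections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An adjunction $L\colon\cC\rightleftarrows\cD\colon R$ of stable
$\infty$-categories has a \emph{twist} and a \emph{cotwist},
\[
T_\cC=\cof(\eta\colon\id_\cC\to RL),\qquad
T_\cD=\fib(\epsilon\colon LR\to\id_\cD),
\]
and it is \emph{spherical} when both are invertible. The same definition
applies in any $(\infty,2)$-category $\bA$ enriched in stable
$\infty$-categories. We write $\Sph(\bA)\subset\Adj(\bA)$ for the full
inclusion of spherical adjunctions into all adjunctions.

The notion is due to Anno and Logvinenko \cite{AL}, building on work of
Seidel and Thomas \cite{ST}. It underlies the perverse schobers of Kapranov
and Schechtman \cite{KS}, and its $\infty$-categorical theory is developed
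in \cite{Chr,DKSS}. Abell\'an and G\"odicke \cite{AG} recently found that
every adjunction can be made spherical in two universal ways. The purpose of
this note is to give a short proof of their theorem.

A triangle identity provides a canonical equivalence
$\alpha\colon T_\cD L\simeq LT_\cC$, and hence a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\cC\arrow[r,"T_\cC"]\arrow[d,"L"'] & \cC\arrow[d,"L"]\\
\cD\arrow[r,"T_\cD"'] & \cD .
\end{tikzcd}
\end{equation}
The main result is the following (see Construction~\ref{const:tau} and
Theorem~\ref{thm:main}).

\begin{introthm}[{\cite[Theorem 1]{AG}}]\label{intro:main}
Let $\bA$ be a locally stable $(\infty,2)$-category, for instance the
$(\infty,2)$-category $\St$ of stable $\infty$-categories. The squares
\eqref{eq:square} define endomorphisms $\tau_X\colon X\to X$, natural in
$X\in\Adj(\bA)$. If $\bA$ has sequential colimits, respectively limits, then
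the inclusion $\Sph(\bA)\subset\Adj(\bA)$ has a left adjoint $\sph$,
respectively a right adjoint $\cosph$, given by
\[
\sph X=\colim\bigl(X\xrightarrow{\tau_X}X\xrightarrow{\tau_X}\cdots\bigr),
\qquad
\cosph X=\lim\bigl(\cdots\xrightarrow{\tau_X}X\xrightarrow{\tau_X}X\bigr).
\]
\end{introthm}

Two things need an argument: the mate of \eqref{eq:square} must be
invertible, and the two telescopes must be spherical. We check both for the
generic adjunction, where one count (Lemma~\ref{lem:count}) settles them.
The mate generates an infinite cyclic group that contains an equivalence, so
it is an equivalence. The twist of a telescope differs from the shift of
that telescope by a sequence of signs, and signs can be absorbed one at a
time.

Section~\ref{sec:main} contains the whole proof. The remaining sections
treat two applications from \cite{AG}. Let $\Y(+)$ and $\Y(-)$ be the
stabilized representable presheaves on the walking adjunction $\Adj$, and let
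$\Sph$ be the full sub-$(\infty,2)$-category of $\Fun(\Adj^\op,\St)$ on their
sphericalizations.

\begin{introthm}[{\cite[Theorem 2]{AG}}]\label{intro:walking}
For every locally stable $\bA$, restriction along the canonical functor
$\Adj\to\Sph$ identifies locally exact functors $\Sph\to\bA$ with spherical
adjunctions: $\Funst(\Sph,\bA)\simeq\Sph(\bA)$.
\end{introthm}

\begin{introthm}[{\cite[Theorem 3]{AG}}]\label{intro:model}
Let $\fSp$ and $\gSp$ denote finite filtered and finite graded spectra. Then
\[
\sph\Y(+)\simeq\bigl(\gr\colon\fSp\rightleftarrows\gSp\colon\triv\bigr),
\qquad
\sph\Y(-)\simeq
\bigl(\triv[-1]\langle1\rangle\colon\gSp\rightleftarrows\fSp\colon\gr\bigr).
\]
\end{introthm}

These are proved as Theorems~\ref{thm:walking} and~\ref{thm:model}. The
finiteness condition is left implicit in the notation of \cite{AG}. It is
needed because $\sph\Y(\pm)$ consists of small categories.

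\subsection*{Relation to the literature}
From \cite{AG} we take the construction itself, the idea of obtaining
naturality from the generic adjunction, and the formal last step
(Theorem~\ref{thm:main}). We use none of the results of that paper. The
commutation of the twists with $L$ and $R$ also appears in
\cite[Lemma 2.2]{Chr}.

The proofs differ in the two steps singled out above. In \cite[\S2]{AG} the
mate is shown to be invertible by pasting bicartesian squares and chasing a
second diagram. Proposition~\ref{prop:mate} needs no diagram. The twist of
the telescope is then inverted in \cite{AG} by drawing identity maps along
the diagonals of a ladder. This requires knowing the homotopies that fill the
ladder, which are not identified there (see Remark~\ref{rem:fillers}). The
issue is familiar from Voevodsky's cyclic permutation condition for inverting
an object by a telescope \cite{Voe,Rob,BEH}. Here Lemma~\ref{lem:count}
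resolves it at no extra cost.

That lemma is the standard computation of the normalization of a
representable object. It is implicit in the Dold--Kan equivalences of
\cite{GHM} and \cite[\S4]{AG}, but we do not need those equivalences, even
for Theorem~\ref{intro:model}. The corepresentability statement underlying
Theorem~\ref{intro:model} was first proved by Gammage, Hilburn and Mazel-Gee
\cite{GHM}.

\subsection*{Notation and background}
From now on, $n$-category means $(\infty,n)$-category.

\medskip\noindent\textbf{General conventions.}
\begin{itemize}
\item In a stable category, $\map(x,y)$ is the mapping spectrum and
$[x,y]=\pi_0\map(x,y)$. We write $\bS[A]=\Sigma^\infty_+A$. An object $x$ is
\emph{exceptional} if $\map(x,x)\simeq\bS$. A ring with infinite cyclic
additive group is $\bZ$. So in this case the identity generates $[x,x]$, and
every automorphism of $x$ is homotopic to $\pm1$.
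\item A $2$-category is \emph{locally stable} if its mapping categories are
stable and composition is exact in each variable. We write $\Funst$ for the
$2$-category of functors that are exact on mapping categories.
\item The universal property of a (co)limit in a $2$-category refers to
mapping categories. In functor $2$-categories, (co)limits are formed
pointwise. In $\St$, sequential (co)limits exist and are computed in
categories \cite[\S1.1.4]{HA}.
\item The poset $\bZ$ is the free category on the arrows $n\to n+1$. Thus a
$\bZ$-indexed diagram is a sequence of composable morphisms, and a map of
such diagrams is a sequence of commutative squares, with no further
coherence data.
\end{itemize}

\noindent\textbf{The generic adjunction.}
We rely on two general facts, both also used in \cite{AG}.
\begin{itemize}
\item[(A)] The walking adjunction $\Adj$ of \cite{SS} contains an adjunction
$L\colon{+}\rightleftarrows{-}\colon R$. The category $\Adj(+,+)$ is the
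category $\Delta_+$ of finite ordinals under ordinal sum, with
$(RL)^a=\underline a=\{1<\dots<a\}$ and
$\eta\colon\underline0\to\underline1$. Likewise $\Adj(-,-)=\Delta_+^\op$,
with $LR$ and $\epsilon$ in place of $RL$ and $\eta$. Restriction to $L$
identifies $\Adj(\bA)=\Fun(\Adj,\bA)$ with the locally full
sub-$2$-category of $\Fun([1],\bA)$ on the left adjoints and the squares with
invertible mate. See \cite{RV} and \cite[\S4.2]{AGH}, or
\cite[Theorem 5]{Abe} for this exact formulation.
\item[(B)] The free stable category $\Sigma_1^\infty\mathcal J$ on a category
$\mathcal J$ is generated by the objects of $\mathcal J$, and between these
$\map(x,y)\simeq\bS[\mathcal J(x,y)]$. Applying $\Sigma_1^\infty$ to mapping
categories gives the free locally stable $2$-category $\Sigma_2^\infty\bB$ on
a $2$-category $\bB$ \cite[\S A.2]{GHM}. Its universal property, applied to
the targets $\Fun(\bX,\bA)$ for all $\bX$, gives an equivalence of
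$2$-categories $\Funst(\Sigma_2^\infty\bB,\bA)\simeq\Fun(\bB,\bA)$.
\end{itemize}

\section{The sphericalization construction}\label{sec:main}

Put $\bU=\Sigma_2^\infty\Adj$, and let $T=\cof(\eta)$ and $K=\fib(\epsilon)$
be the twist and cotwist of the generic adjunction $L\dashv R$ in $\bU$. We
regard an adjunction in a locally stable $2$-category $\bA$ as a locally
exact functor $X\colon\bU\to\bA$. Its twist and cotwist are then $X(T)$ and
$X(K)$. Since $\epsilon L\circ L\eta$ and $R\epsilon\circ\eta R$ are
identities, the composites
\[
\alpha\colon KL\to LRL\to LT,\qquad \beta\colon RK\to RLR\to TR
\]
are equivalences.

\begin{lem}\label{lem:count}
The powers $T^b$ and $K^b$ are exceptional, and
$\map(T^a,T^b)\simeq0\simeq\map(K^b,K^a)$ for $0\le a<b$.
\end{lem}

\begin{proof}
Write $M=RL$. Composition is exact in each variable, so $T^b$ is the total
cofiber of the cube in $\Delta_+$ formed by the subsets
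$J\subseteq\underline b$. The functor $\map(M^a,-)$ carries this cube to
$J\mapsto\bS[\Delta_+(\underline a,J)]$. The latter is a direct sum of cubes,
one for each monotone $f\colon\underline a\to\underline b$, with value $\bS$
where $J\supseteq\operatorname{im}f$ and $0$ elsewhere. If $f$ misses some
$i$, all edges of its cube in direction $i$ are equivalences, and the total
cofiber vanishes. If $f$ is surjective, its cube is concentrated at the last
vertex. Therefore
\[
\map(M^a,T^b)\simeq
\bS\bigl[\{\text{monotone surjections }\underline a\to\underline b\}\bigr],
\]
which is $0$ for $a<b$ and $\bS$ for $a=b$. The fiber of $M^a\to T^a$ is a
finite colimit of objects $M^k$ with $k<a$. Hence
$\map(T^a,T^b)\simeq\map(M^a,T^b)$ whenever $a\le b$, which proves the claims
about $T$. The same argument in $\bU(-,-)^\op$, with $LR$ in place of $M$,
proves those about $K$.
\end{proof}

\begin{prop}\label{prop:mate}
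The mate $m\colon TR\to RK$ of $\alpha^{-1}\colon LT\to KL$ is an
equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:count} and the cofiber sequence $T\to RLT\to T^2$, we have
$\map(LT,LT)\simeq\map(T,RLT)\simeq\map(T,T)\simeq\bS$. So $LT$ is
exceptional, and the equivalence $\alpha^{-1}$ generates the group $[LT,KL]$.
Taking mates is a bijection $[LT,KL]\to[TR,RK]$, and it is additive because
whiskering is exact. Thus $m$ generates $[TR,RK]$. In particular
$\beta^{-1}=km$ for some integer $k$, and $k\beta$ is inverse to $m$.
\end{proof}

\begin{const}\label{const:tau}
By Proposition~\ref{prop:mate} and (A), the triple $(T,K,\alpha^{-1})$ is an
endomorphism of the generic adjunction. By (B) it is a natural transformation
$\tau\colon\id_\bU\to\id_\bU$. Whiskering gives a natural endomorphism
$\tau_X=X\tau$ of the identity functor of $\Adj(\bA)$, whose underlying
squares are \eqref{eq:square}. Let $\Gamma\colon\bZ\to\Funst(\bU,\bU)$ be the
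sequence $\cdots\xrightarrow{\tau}\id_\bU\xrightarrow{\tau}\id_\bU
\xrightarrow{\tau}\cdots$. When $\bA$ has sequential colimits, respectively
limits, we define functors $\Adj(\bA)\to\Adj(\bA)$ by
\[
\sph X=\colim_\bZ X\Gamma,\qquad \cosph X=\lim_\bZ X\Gamma .
\]
By cofinality these are the functors of Theorem~\ref{intro:main}. The term of
index $0$ provides natural maps $X\to\sph X$ and $\cosph X\to X$.
\end{const}

\begin{prop}\label{prop:spherical}
The adjunctions $\sph X$ and $\cosph X$ are spherical.
\end{prop}

\begin{proof}
Evaluating $\Gamma$ at the object $+$ gives a sequence
$\Gamma_+\colon\bZ\to\bU$ whose transition maps are all $T$. Evaluating at the
morphism $T$ gives an endomorphism $\theta$ of $\Gamma_+$. Since (co)limits of
adjunctions are pointwise, the twists of $\sph X$ and $\cosph X$ are
$\colim X\theta$ and $\lim X\theta$. The sequence $\Gamma_+$ also has the shift
endomorphism $s\colon\Gamma_+\to\Gamma_+(\bullet+1)\simeq\Gamma_+$, induced by
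the arrows $n\to n+1$. The maps $\colim Xs$ and $\lim Xs$ are equivalences,
because $n\mapsto n+1$ is an automorphism of $\bZ$. It therefore suffices to
show that $\theta\simeq s$.

Both $\theta$ and $s$ have all components equal to $T$. Up to homotopy, such
an endomorphism is determined by the equivalences
$\sigma_n\colon T^2\simeq T^2$ filling its squares. By Lemma~\ref{lem:count},
each $\sigma_n$ is a sign. If we change the identification of the $n$-th
component with $T$ by a sign $u_n$, for all $n$, then $\sigma_n$ is multiplied
by $u_nu_{n+1}$. Every sequence of signs has the form $(u_nu_{n+1})_n$, so any
two such endomorphisms are homotopic. This proves that the twists are
invertible. For the cotwists, replace $+$ and $T$ by $-$ and $K$.
\end{proof}

\begin{thm}\label{thm:main}
The functors $\sph$ and $\cosph$ are left and right adjoint to the inclusion
$\Sph(\bA)\subset\Adj(\bA)$.
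\end{thm}

\begin{proof}
Both take values in $\Sph(\bA)$ by Proposition~\ref{prop:spherical}. Let $X'$
be spherical, so that $\tau_{X'}$ is an equivalence. The category
$\Adj(\bA)(\sph X,X')$ is the limit of a sequence of copies of
$\Adj(\bA)(X,X')$, with transition functors $-\circ\tau_X$. By naturality of
$\tau$, this functor is equivalent to $\tau_{X'}\circ-$, hence invertible. So
restriction along $X\to\sph X$ is an equivalence
$\Adj(\bA)(\sph X,X')\simeq\Adj(\bA)(X,X')$. In the same way,
$\Adj(\bA)(X',\cosph X)$ is the limit of a sequence with invertible transition
functors $\tau_X\circ-\simeq-\circ\tau_{X'}$, so it maps by an equivalence to
$\Adj(\bA)(X',X)$.
\end{proof}

This completes the proof of Theorem~\ref{intro:main}.

\begin{rem}\label{rem:fillers}
Some control of the fillers $\sigma_n$ is necessary. Let $t$ be the
endofunctor of the groupoid of finite sets that adds a point, and fill each
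square of the ladder of $t$'s with the transposition of the two new points.
The induced endofunctor of the telescope is not an equivalence. On
automorphism groups it includes the stabilizer of a point into the infinite
symmetric group.
\end{rem}

\section{The walking spherical adjunction}

For a locally stable $2$-category $\bB$, let
$\Y_\bB\colon\bB\to\Funst(\bB^\op,\St)$ be the Yoneda functor. It is fully
faithful, and $\Nat(\Y_\bB(b),F)\simeq F(b)$ \cite{Hin}. We abbreviate
$\Y=\Y_\bU$. The isomorphism $\Adj^\op\cong\Adj$ that fixes the objects and
exchanges $L$ and $R$ identifies $\Funst(\bU^\op,\St)$ with $\Adj(\St)$. The
spherical adjunctions correspond to the presheaves that invert $T$ and $K$.

\begin{defn}
Let $\Sph\subset\Funst(\bU^\op,\St)$ be the full sub-$2$-category on
$\sph\Y(+)$ and $\sph\Y(-)$, and let $\pi=\sph\Y\colon\bU\to\Sph$.
\end{defn}

\begin{thm}\label{thm:walking}
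For every locally stable $\bA$, the functor
$\pi^*\colon\Funst(\Sph,\bA)\to\Adj(\bA)$ is fully faithful with essential
image $\Sph(\bA)$.
\end{thm}

\begin{proof}
The category of $\St$-enriched categories is cocomplete \cite{GH}. Let
$p\colon\bU\to\bW$ be the pushout of two copies of
$\Sigma_2^\infty[1]\to\Sigma_2^\infty[0]$ along $T$ and $K$. It is the
universal locally exact functor inverting $T$ and $K$. Applying this property
to the targets $\Fun(\bX,\bA)$ shows that $p^*$ identifies $\Funst(\bW,\bA)$
with $\Sph(\bA)$. The property also shows that $\id_\bW$ factors through the
full sub-$2$-category on the image of $p$, so $p$ is essentially surjective.
It remains to identify $p$ with $\pi$.

Taking $\bA=\St^\op$, we see that $p^*$ identifies $\Funst(\bW^\op,\St)$ with
the spherical presheaves on $\bU$. For $e\in\bU$ and
$F\in\Funst(\bW^\op,\St)$, the natural map $\Y(e)\to p^*\Y_\bW(pe)$ induces
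\[
\Nat\bigl(p^*\Y_\bW(pe),p^*F\bigr)\simeq F(pe)\simeq\Nat\bigl(\Y(e),p^*F\bigr).
\]
Hence $\sph\Y\simeq p^*\Y_\bW\,p$ by Theorem~\ref{thm:main}. The fully faithful
functor $p^*\Y_\bW$ is therefore an equivalence $\bW\simeq\Sph$ carrying $p$
to $\pi$.
\end{proof}

\section{Filtered and graded spectra}

Let $F_n\in\Fun(\bZ,\Sp)$ be constant with value $\bS$ in degrees $\ge n$ and
zero below, and let $G_n$ be the graded spectrum $\bS$ in degree $n$. Let
$\fSp$ and $\gSp$ be the stable categories generated by these objects. We
write $E\langle k\rangle_n=E_{n+k}$.

We recall some standard facts (see \cite[\S3]{Lur} and \cite{GHM}). The
associated graded functor $\gr(E)_n=\cof(E_{n-1}\to E_n)$ is symmetric
monoidal for Day convolution. Its right adjoint $\triv$ equips a graded
spectrum with zero transition maps. The unit at $E$ has fiber
$E\langle-1\rangle$, and the counit at $V$ is the projection
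$V\oplus V\langle-1\rangle[1]\to V$. So $\gr\dashv\triv$ is spherical, with
twist and cotwist $\langle-1\rangle[1]$. Since
$\triv G_n\simeq\cof(F_{n+1}\to F_n)$, we also have
\begin{equation}\label{eq:triv}
\map(\triv G_n,E)\simeq\fib(E_n\to E_{n+1}).
\end{equation}

\begin{thm}\label{thm:model}
There are equivalences of adjunctions $\sph\Y(+)\simeq(\gr\dashv\triv)$ and
$\sph\Y(-)\simeq(\triv[-1]\langle1\rangle\dashv\gr)$.
\end{thm}

\begin{proof}
The adjunction $\Y(+)$ is $\bU(+,+)\rightleftarrows\bU(+,-)$, given by
postcomposition with $L$ and $R$. By the Yoneda lemma, $F_0$ classifies a
morphism $(\Phi,\Psi)\colon\Y(+)\to(\gr\dashv\triv)$, with $\Phi(\id)=F_0$ and
$\Psi(LT^n)\simeq G_n[n]$. We first show that $\Psi$ and $\Phi$ are fully
faithful. As before, $M=RL$.

The category $\bU(+,-)$ is generated by the $LM^n$, hence by the $LT^n$. For
$a\le b$, Lemma~\ref{lem:count} and the sequence $T^b\to MT^b\to T^{b+1}$ give
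$\map(LT^a,LT^b)\simeq\map(T^a,T^b)$. For $a>b$, the lemma and the sequence
$K^{a+1}\to K^aLR\to K^a$ give
\[
\map(LT^a,LT^b)\simeq\map(K^aL,K^bL)\simeq\map(K^aLR,K^b)\simeq0 .
\]
So the $LT^n$ are exceptional and mutually orthogonal. The same holds for
their images $G_n[n]$, and $\Psi$ preserves identities. Hence $\Psi$ is fully
faithful.

By adjunction, $\Phi$ induces an equivalence on $\map(x,Ry)$ for all $x$ and
$y$. Since the $M^a$ generate $\bU(+,+)$, it remains to consider
$\map(M^a,\id)$. For $a=0$, both $\id$ and $F_0$ are exceptional. For $a>0$
this spectrum vanishes, as $\Delta_+(\underline a,\underline0)$ is empty. So
does $\map(\Phi M^a,F_0)$, by \eqref{eq:triv}, because
$\Phi M^a\simeq\triv\Psi(LM^{a-1})$ lies in the stable subcategory generated by
the $\triv G_n$ with $n\ge0$. Thus $\Phi$ is fully faithful.

Now apply $\sph$ to obtain
$\sph\Y(+)\to\sph(\gr\dashv\triv)\simeq(\gr\dashv\triv)$. Its two components
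are sequential colimits of fully faithful functors, so they are fully
faithful. Their images are stable subcategories containing $F_0$ and $G_0$
respectively. They are closed under $\langle\pm1\rangle$ because the source is
spherical. Both components are therefore equivalences.

Finally, $\sph\Y(\pm)$ corepresents $X\mapsto X(\pm)^\simeq$ on the underlying
category of $\Sph(\St)$. The involution
$(L\dashv R)\mapsto(R^\op\dashv L^\op)$ of this category exchanges the two
functors, so $\sph\Y(-)\simeq(\triv^\op\dashv\gr^\op)$. The generators $F_n$
and $G_n$ are invertible, so all objects of $\fSp$ and $\gSp$ are dualizable,
and duality identifies $\gr^\op$ with $\gr$. By \eqref{eq:triv}, the left
adjoint of $\gr$ sends $G_n$ to $\triv G_{n-1}[-1]$. As $\gSp$ is freely
generated by the $G_n$, this left adjoint is $\triv[-1]\langle1\rangle$.
\end{proof}

\end{document}
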